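\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Refl}{\mathrm{Ref}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tY}{\widetilde{Y}}
\title{Cohomology of Calogero--Moser spaces: the rank two cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ordinary and equivariant cohomology of the Calogero--Moser spaces of all irreducible complex reflection groups of rank $2$, for all parameters. The third cohomology group can be non-zero, so the two cohomology conjectures of Bonnaf\'e and Rouquier are false. We prove that the even part of their equivariant conjecture holds in rank $2$.
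\end{abstract}

\section{Introduction}

\subsection{Notation}
Let $V$ be a complex vector space and $W\subset \mathrm{GL}(V)$ a complex reflection group. We write $\Refl(W)$ for its set of reflections and fix a conjugation-invariant function $k:\Refl(W)\to\C$. Central characters identify $Z(\C W)$ with the algebra of functions on $\Irr(W)$. Cohomology is singular cohomology with complex coefficients. We set $T:=\C^\times$, so that $H_T^*(\mathrm{pt})=\C[\hbar]$.

\subsection{Motivation from Calogero--Moser families}
The \emph{Calogero--Moser space} $X$ of $(W,k)$ is the spectrum of the centre of the rational Cherednik algebra at $t=0$ \cite{EG}. It is an affine $T$-variety of dimension $2\dim V$, and it is usually singular. Its fixed points index a partition of $\Irr(W)$ into \emph{families} \cite{Go}.

Let $A\subset Z(\C W)$ be the algebra of functions which are constant on families. Let $A_j\subset A$ consist of the elements supported on $\{w\in W\mid \mathrm{codim}\,V^w\le j\}$. The following are Conjectures COH and ECOH of \cite{BR}; see also \cite{BS}.

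\begin{conjecture}[Bonnaf\'e--Rouquier]\label{conj}
For all $W$ and $k$:
\begin{itemize}
\item[(C1)] $H^{2j+1}(X)=0$ for all $j$;
\item[(C2)] $H^{2\bullet}(X)\cong\bigoplus_j A_j/A_{j-1}$ as graded algebras;
\item[(E1)] $H_T^{2j+1}(X)=0$ for all $j$;
\item[(E2)] $H_T^{2\bullet}(X)\cong\bigoplus_j A_j\hbar^j$ as graded $\C[\hbar]$-algebras.
\end{itemize}
\end{conjecture}

For smooth $X$, the first two statements are due to Etingof and Ginzburg \cite{EG}, and the last two to Bonnaf\'e and Shan \cite{BS}. The conjecture is also known for $k=0$ and in rank $1$ \cite{BR}. We know of no earlier counterexample.

\subsection{Aim and results}
We compute both cohomologies for every irreducible $W$ of rank $2$ and every $k$. Statement (E2) always holds. Each of the other three holds if and only if an explicit integer $b(W,k)$ vanishes. This integer is unbounded. The table gives three cases where it equals $1$; the parameters are explained in \S\ref{examples}.

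\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$W$ & Parameters & Predicted & $\sum_i\dim H^i(X)\,t^i$\\ \hline
$G_5$ & $1,3,-4\,;\,1,3,-4$ & $1+2t^2+10t^4$ & $1+2t^2+t^3+11t^4$\\
$G_5$ & $-1,0,1\,;\,-1,0,1$ & $1+t^2+7t^4$ & $1+t^2+t^3+8t^4$\\
$G(8,2,2)$ & $2\times2$ grid & $1+2t^2+11t^4$ & $1+2t^2+t^3+12t^4$\\ \hline
\end{tabular}
\end{center}

One of our tools resembles a device of Chlouveraki and Miyachi \cite{CM}. They separate the blocks of Hecke algebras of rank $2$ by the scalars through which one central element of the braid group acts. We use the additive counterpart of this element, the Euler element, as a function on $X$. Its eigenvalue is constant on a family, so each family imposes linear conditions on the parameters. We show that $H^3(X)$ measures the linear dependences between the conditions imposed by different families. The second row of the table corresponds to the Hecke algebra that \cite{CM} lists for the principal $3$-Harish-Chandra series of $F_4$.

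Several ingredients come from earlier work. Etingof and Rains \cite{ER} related reflection groups of rank $2$ to preprojective algebras. The root system of \S\ref{roots} comes from \cite{GL,Ki}. The creation of $3$-cycles by contracting homologically dependent curves is familiar from nodal threefolds \cite{Cl}. We also obtain a uniform description of the families in rank $2$; for many of these groups they were computed in \cite{BT}.

\section{Preliminaries}

\subsection{Cherednik algebras}
Let $H$ be the quotient of $T(V\oplus V^*)\rtimes W$ by the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=\sum_{s\in\Refl(W)}k(s)\,y(x-sx)\,s,$$
for $x,x'\in V$ and $y,y'\in V^*$. Let $Z$ be its centre and $e$ the averaging idempotent of $W$. We recall from \cite{EG} that $Z$ is finitely generated, that $H$ is finite over $Z$, and that $z\mapsto ze$ is an isomorphism $Z\to eHe$. Moreover, $\mathrm{gr}\,H=S(V\oplus V^*)\rtimes W$ for the filtration with $V\oplus V^*$ in degree $1$.

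The \emph{grading} of $H$ puts $V$, $W$, $V^*$ in degrees $1$, $0$, $-1$. It defines the action of $T$ on $X=\mathrm{Spec}\,Z$. Set
$$Y:=X/\!\!/T=\mathrm{Spec}\,Z_0 .$$
For $\chi\in\Irr(W)$, let $\Delta(\chi)=S(V)\otimes\chi$ be the Verma module, in which $V^*$ kills $\chi$. The algebra $Z_0$ acts on $\Delta(\chi)$ by scalars, which define a point of $Y$. The points so obtained are exactly the images of the $T$-fixed points of $X$, and two characters lie in the same family when they give the same point \cite{Go,BR}. We write $\cF$ for the set of families, and $y_F\in Y$ for the point attached to $F\in\cF$.

\subsection{The Euler element}
Let $(x_i)$ and $(y_i)$ be dual bases of $V$ and $V^*$. Set
$$\sigma:=\sum_s k(s)s,\qquad \eu:=\sum_i x_iy_i+\sigma .$$
Then $\eu\in Z_0$. It acts on $\Delta(\chi)$ by the scalar $c_\chi$ through which $\sigma$ acts on $\chi$. Summing the defining relations gives
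\begin{equation}\label{yx}
\sum_i y_ix_i=\eu-\sum_s k(s)\det(s)\,s .
\end{equation}
The next lemma is a standard computation; compare \cite{Ci}.

\begin{lemma}\label{koszul}
Let $M$ be an $H$-module on which $\eu$ acts by a scalar different from all the $c_\chi$. Then the Koszul complex $M\otimes\Lambda^\bullet V$ of the $S(V)$-module $M$ is exact.
\end{lemma}

\begin{proof}
Let $\varepsilon_i$ be exterior multiplication by $x_i$, and $\iota_i$ contraction with $y_i$. The differential is $\partial=\sum x_j\otimes\iota_j$. With $\partial'=\sum y_i\otimes\varepsilon_i$, we have
$$\partial\partial'+\partial'\partial=\sum_i x_iy_i\otimes1+\sum_{i,j}[y_i,x_j]\otimes\varepsilon_i\iota_j .$$
Since $1-s$ has rank one, $\sum_{i,j}y_i(x_j-sx_j)\varepsilon_i\iota_j$ equals $1-s$ on $\Lambda^\bullet V$. So the right-hand side is $\eu-\sigma$, with $\sigma$ acting diagonally. This operator is invertible.
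\end{proof}

\subsection{A root system}\label{roots}
From now on, $W$ is irreducible and $\dim V=2$. Set
$$G:=\C^\times W\subset\mathrm{GL}(V),\qquad \Gamma:=G\cap\mathrm{SL}(V).$$
Then $\Gamma$ is finite, $-1\in\Gamma$ and $G=\C^\times\Gamma$. All $G$-modules are rational. A $G$-module has \emph{degree} $d$ if each scalar $\tau$ acts by $\tau^d$. Restriction maps $\Irr(G)$ onto $\Irr(W)$, so $c_\rho$ makes sense for $\rho\in\Irr(G)$.

Let $(\rho_i)_{i\in I}$ be the irreducible $G$-modules of degree $0$ or $1$, with $\rho_0$ trivial. They restrict bijectively to $\Irr(\Gamma)$, so $I$ is the vertex set of an affine Dynkin diagram. Its minimal imaginary root is $\delta=(\dim\rho_i)_i$.

Let $E$ be the space of class functions on the finite set $\{1\}\cup\Refl(G)$. Let $C$ be a $G$-orbit of reflecting lines, whose pointwise stabilizers in $G$ have order $e_C$. For $a\in\mathbb Z/e_C$, let $\eta_{C,a}\in E$ be equal to $\det^a$ on the reflections with fixed line in $C$, and to zero elsewhere. Viewing characters of $G$ as elements of $E$, we set
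$$\Phi:=\{\pm\rho\mid\rho\in\Irr(G)\}\ \cup\ \{\eta_{C,a}-\eta_{C,a'}\mid a\ne a'\}\subset E .$$

Let $R(G)$ be the complexified character ring and $\Lambda:=R(G)/(1-V+\det)$. A pair $(M_0,M_1)$ of $G$-modules of degrees $0$ and $1$ has a dimension vector $\beta\in\mathbb Z^I$. We define a linear map $\kappa:\C^I\to\Lambda$ by
$$\kappa(\beta):=[M_1]-[M_0\otimes\det].$$

\begin{lemma}\label{rootlemma}
\emph{(a)} Restriction $\Lambda\to E$ is onto. Its kernel is a line, on which the derivative at $1$ along the scalars is non-zero.

\emph{(b)} The map $\kappa$ induces an isomorphism $\C^I/\C\delta\cong E$, which identifies the finite root system of the diagram with $\Phi$.
\end{lemma}

\begin{proof}
The ring $R(G)$ is the coordinate ring of the smooth curve $G/\!\!/G$, and $1-V+\det$ is the function $g\mapsto\det(1-g)$. It has simple zeros at the classes of reflections, a double zero at $1$, and no other zeros. This proves (a).

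The irreducible modules of any two consecutive degrees form a basis of $\Lambda$, so $\kappa$ is bijective. The sums $\sum\delta_i\rho_i$ over the $\rho_i$ of degree $0$, and over those of degree $1$, both have dimension $|\Gamma|/2$ and vanish on non-scalar elements. Hence $\kappa(\delta)$ spans the kernel in (a).

Pairs $(M_0,M_1)$ with a $G$-map $V\otimes M_0\to M_1$ are the representations of an affine quiver. The dimension vectors of its indecomposable representations are the positive roots \cite{DR}. Beilinson's equivalence, in its equivariant form \cite{GL,Ki}, sends such a representation to the complex
$$\mathcal O\otimes M_0\otimes\det\longrightarrow\mathcal O\otimes M_1$$
of $G$-equivariant coherent sheaves on $V^*\setminus\{0\}$. Both categories are hereditary, so their indecomposable objects correspond up to shift.

An indecomposable sheaf is either $\mathcal O\otimes\rho$ with $\rho\in\Irr(G)$, or a torsion sheaf induced from a thickening of a line. In the second case its class is induced from $\theta(1-\nu^j)$. Here $j\ge1$, $\theta$ is any linear character of the stabilizer of the line, and $\nu$ is the conormal character. This class vanishes at $1$. At a reflection, only the fixed line contributes to its value. So the non-zero classes in $E$ arising in this way are the $\eta_{C,a}-\eta_{C,a'}$.
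\end{proof}

Define linear forms on $E$ by
$$r(\alpha):=\alpha(1),\qquad\lambda(\alpha):=\sum_{s\in\Refl(W)}k(s)\alpha(s).$$
We call $r(\alpha)$ the \emph{level} of $\alpha$. Note that $c_\rho=\lambda(\rho)/r(\rho)$. For $u\in\C$, put
$$\Phi_u:=\Phi\cap\ker(\lambda-ur),\qquad\Phi^0:=\Phi\cap\ker\lambda\cap\ker r .$$
Then $\Phi_u\supset\Phi^0$, with equality unless $u$ is one of the $c_\chi$.

\begin{definition}
\emph{A} special component \emph{is an irreducible component $\Psi$ of some $\Phi_u$ on which $r$ does not vanish identically. Let $\bar E:=E/\mathrm{span}\,\Phi^0$. Let $\bar E_\Psi$ be the image of $\mathrm{span}\,\Psi$ in $\bar E$, and $U_\Psi:=\bar E_\Psi\cap\ker r$. We set
$$b(W,k):=\sum_\Psi\dim U_\Psi-\dim\sum_\Psi U_\Psi,$$
where $\Psi$ runs over all special components.}
\end{definition}

We shall use the following fact more than once: an irreducible root system is spanned by its roots lying outside any given hyperplane.

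\subsection{Deformations of Kleinian singularities}
Let $\ell\in Z(\C\Gamma)$ have trace zero on the regular representation. Taking traces on $\Gamma$-modules and using $\kappa$, we regard $\ell$ as an element of $E^*$. Set
$$\cS_\ell:=(T(V)\rtimes\Gamma)/(x_1x_2-x_2x_1-\ell),$$
and let $e_\Gamma$ be the averaging idempotent of $\Gamma$. We collect the known results that we need. They are due to Crawley-Boevey and Holland \cite{CBH}, Kronheimer \cite{Kr}, Kronheimer and Nakajima \cite{KN}, and Cassens and Slodowy \cite{CS}.

\begin{theorem}\label{klein}
\begin{enumerate}
\item The map $z\mapsto ze_\Gamma$ identifies the centre of $\cS_\ell$ with $e_\Gamma\cS_\ell e_\Gamma$. The spectra $Y_\ell$ of these algebras form a flat family of normal surfaces over $E^*$.
\item This family has a projective simultaneous minimal resolution $\tY_\ell\to Y_\ell$, and the $\tY_\ell$ form a trivial $C^\infty$ bundle over $E^*$. The homology of $\tY_\ell$ lies in degrees $0$ and $2$. We have $H_2(\tY_\ell)=E$, and the intersection form is negative definite on the root lattice.
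\item The singular points $y$ of $Y_\ell$ are in bijection with the irreducible components $\Psi_y$ of $\Phi\cap\ker\ell$. The fibre over $y$ is a tree of projective lines, whose classes form a basis of $\mathrm{span}\,\Psi_y$. The union of the singular loci is finite over $E^*$.
\item Over the smooth locus of $Y_\ell$, the module $\Hom_\Gamma(\rho_i,\cS_\ell e_\Gamma)$ agrees with a vector bundle on $\tY_\ell$. Its first Chern class is $\beta\mapsto\beta_i-\delta_i\beta_0$, up to a sign independent of $i$.
\item Suppose that the centre acts on a finite-dimensional $\cS_\ell$-module through a point $y$. Then the dimension vector of the module, taken modulo $\delta$, lies in $\mathrm{span}\,\Psi_y$. It is zero if $y$ is smooth.
\end{enumerate}
\end{theorem}

\section{Methodology and results}

\subsection{Main results and outline of the proof}

\begin{theorem}\label{families}
There is a bijection $F\mapsto\Psi_F$ from families to special components. For $\rho\in\Irr(G)$, we have $\rho\in\Psi_F$ if and only if $\rho|_W\in F$.
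\end{theorem}

\begin{theorem}\label{main}
Let $W$ be irreducible of rank $2$, let $k$ be arbitrary and let $b=b(W,k)$.
\begin{enumerate}
\item Restriction to the fixed points is an isomorphism $H_T^{2\bullet}(X)\to\bigoplus_jA_j\hbar^j$.
\item We have $\dim H_T^3(X)=b$, and the other odd equivariant cohomology groups vanish.
\item We have
$$\sum_i\dim H^i(X)\,t^i=\sum_{j=0}^2\dim(A_j/A_{j-1})\,t^{2j}+b\,(t^3+t^4).$$
\end{enumerate}
So \emph{(E2)} holds, and each of \emph{(C1)}, \emph{(C2)}, \emph{(E1)} is equivalent to $b=0$.
\end{theorem}

\begin{theorem}\label{false}
Statements \emph{(C1)}, \emph{(C2)} and \emph{(E1)} fail for $G_5$. For $n_1,n_2\ge2$ and $W=G(2n_1n_2,2,2)$, there is a parameter with $\dim H^3(X)=(n_1-1)(n_2-1)$.
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item The Euler element exhibits $Y$ as a one-parameter family of deformations of $\C^2/\Gamma$.
\item The points $y_F$ are the singular points attached to the special components.
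\item The map $X\to Y$ gives a line bundle on the simultaneous resolution, whose Chern class is a multiple of $r$.
\item We compare the Leray spectral sequences over $Y$ of the resolution and of the Borel construction of $X$.
\end{enumerate}

\subsection{The quotient by the torus}
Call an $H$-module $M$ \emph{equivariant} if the action of $W$ extends to an action of $G$ for which the maps $V\otimes M\to M$ and $V^*\otimes M\to M$ are $G$-maps. Such a module is graded by the scalars. Examples are $N:=He$ with its given grading, and $\Delta(\rho)=S(V)\otimes\rho$ for $\rho\in\Irr(G)$.

For equivariant $M$, we let $V$ act on $M_0\oplus M_1$ as follows. On $M_0$, the vectors $x_1,x_2$ act as themselves. On $M_1$, they act as $y_2,-y_1$. This action is $\Gamma$-equivariant. The commutator $x_1x_2-x_2x_1$ acts by $\sum y_ix_i$ on $M_0$, and by $-\sum x_iy_i$ on $M_1$.

Let $\ell_u\in Z(\C\Gamma)[u]$ act on $\rho_i$ by $u-c_{\rho_i\otimes\det}$ if $\rho_i$ has degree $0$, and by $c_{\rho_i}-u$ if it has degree $1$. Let $\cS$ be the $\C[u]$-algebra with fibres $\cS_{\ell_u}$. By \eqref{yx}, $M_0\oplus M_1$ is an $\cS$-module, with $u$ acting as $\eu$. The trace of $\ell_u$ on a module with dimension vector $\beta$ is $(\lambda-ur)(\kappa(\beta))$. So $\ell_u=\lambda-ur$ in $E^*$.

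\begin{proposition}\label{quotient}
The map $\cS e_\Gamma\to N_0\oplus N_1$, $a\mapsto a\cdot e$, is bijective. It induces an isomorphism of $\C[u]$-algebras $e_\Gamma\cS e_\Gamma\cong Z_0$. For equivariant $M$, these two algebras act in the same way on $M_0^\Gamma$.
\end{proposition}

\begin{proof}
Filter $\cS$ by giving $V$ degree $1$ and $u$ degree $2$. The map respects the filtrations. The space $\mathrm{gr}(N_0\oplus N_1)$ is spanned by the monomials having as many $x$'s as $y$'s, or one more. Each is the symbol of an alternating word. So the map is onto in each filtration degree.

The monomials $u^ax_1^{a'}x_2^{a''}e_\Gamma$ span $\cS e_\Gamma$, compatibly with the filtration. There are $(j+1)^2$ of them in degree $2j$, and $(j+1)(j+2)$ in degree $2j+1$. These are also the dimensions of the homogeneous parts of $\mathrm{gr}(N_0\oplus N_1)$. Hence the map is bijective.

Now take $\Gamma$-invariants. We have $N_1^\Gamma=0$ and $N_0^\Gamma=N_0^W=Z_0e$. The action of $e_\Gamma\cS e_\Gamma$ on $Z_0e$ is $Z_0$-linear, so we obtain an algebra isomorphism. Finally, an element of $e_\Gamma\cS e_\Gamma$ acts on $M_0^\Gamma=M_0^W$ through an element $h\in H$ which does not depend on $M$. Its image $z\in Z_0$ satisfies $he=ze$, which proves the last claim.
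\end{proof}

Thus $\eu:Y\to\C$ is the family of Theorem \ref{klein}, restricted to the line $u\mapsto\lambda-ur$. Let $\pi:\tY\to Y$ be its simultaneous resolution, and denote the fibres over $u$ by $\tY_u$ and $Y_u$. Then $\tY$ is a smooth threefold. Its cohomology consists of $H^0=\C$ and $H^2=E^*$.

\begin{proof}[Proof of Theorem \ref{families}]
Let $\rho\in\Irr(G)$ and let $F$ be the family of $\rho|_W$. Tensoring with a power of $\det$ which is trivial on $\Refl(G)$, we may assume that $\rho$ has degree $-d$ with $d$ large. Consider the $\cS$-module
$$M:=\Delta(\rho)_0\oplus\Delta(\rho)_1=(S^dV\otimes\rho)\oplus(S^{d+1}V\otimes\rho).$$
Its underlying quiver representation corresponds to the sheaf $\mathcal O\otimes\rho$. So its class in $E$ is $\rho$, and its only endomorphisms are scalars. In particular, the centre of $\cS$ acts on $M$ through a point of $Y$.

For large $d$ we have $M^\Gamma\neq0$, so Proposition \ref{quotient} shows that this point is $y_F$. By Theorem \ref{klein}(5), $y_F$ is a singular point of its fibre, and the root $\rho\in\Phi_{c_\rho}$ lies in the corresponding component $\Psi_F$. This component is therefore special.

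Distinct families give distinct points, hence distinct components. Every special component contains some $\rho\in\Irr(G)$, so every one occurs.
\end{proof}

\subsection{The Chern class of the quotient map}
Choose an even integer $m>0$ divisible by the non-zero degrees of a finite set of homogeneous generators of $Z$. We also require $\det^{m/2}=1$ on $\Refl(G)$. Set $X':=X/\mu_m$, $T':=T/\mu_m$ and $Y^\circ:=Y\setminus\{y_F\mid F\in\cF\}$.

The closed orbit over a point $y\in Y^\circ$ is not a fixed point. So some generator of positive degree, and some generator of negative degree, are non-zero on it. Hence there are $f\in Z_m$ and $f'\in Z_{-m}$ with $ff'(y)\ne0$. It follows that $X'$ is a principal $T'$-bundle over $Y^\circ$, with associated line bundle given by $Z_m$.

Pull this bundle back to $\pi^{-1}(Y^\circ)$. The complement of this open set has codimension $2$ in the smooth variety $\tY$. So the bundle extends to a principal $T'$-bundle $P\to\tY$, with associated line bundle $\cL$. Since $X'$ is affine and $P$ is smooth, the natural map to $X'$ extends to a $T'$-equivariant morphism
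\begin{equation}\label{P}
P\longrightarrow X'\quad\text{over }Y .
\end{equation}

\begin{lemma}\label{chern}
The class $c_1(\cL)\in E^*$ is a non-zero multiple of $r$.
\end{lemma}

\begin{proof}
Fix $u$ different from all the $c_\chi$, so that $Y_u\subset Y^\circ$. It suffices to compute on $\tY_u$. For a finite-dimensional $G$-module $\rho$, the space $\Hom_G(\rho,N/(\eu-u)N)$ defines a coherent sheaf on $Y_u$. Let $\gamma(\rho)\in H^2(Y_u^{\mathrm{reg}})$ be its first Chern class on the smooth locus.

By Lemma \ref{koszul}, the linear map $\gamma$ kills the ideal generated by $1-V^*+\det^{-1}$. So it factors through $\Lambda$. We have $\gamma(1)=0$, and $\gamma(\det^{m/2})$ is the restriction of $c_1(\cL)$.

Let $\xi:=\sum_i\pm\delta_i\rho_i$, with the sign $+$ in degree $1$ and $-$ in degree $0$. Both $\det^{m/2}-1$ and $\xi$ vanish on $\{1\}\cup\Refl(G)$. Their derivatives at $1$ are $m$ and $|\Gamma|/2$. Lemma \ref{rootlemma}(a) gives
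$$\gamma(\det{}^{m/2})=\frac{2m}{|\Gamma|}\,\gamma(\xi).$$
By Proposition \ref{quotient} and Theorem \ref{klein}(4), $\gamma(\xi)$ is, up to sign, the restriction of the class
$$\beta\longmapsto\sum_i\pm\delta_i(\beta_i-\delta_i\beta_0)=\sum_i\pm\delta_i\beta_i=r(\kappa(\beta)).$$

So $c_1(\cL)$ and a non-zero multiple of $r$ agree on $Y_u^{\mathrm{reg}}$. Their difference on $\tY_u$ is then a combination of the classes dual to the exceptional curves. Both vanish on these curves: the first because $\cL$ is pulled back from $Y_u$, the second because $\Phi_u=\Phi^0$. As the intersection form is definite, the difference is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The resolution}
We have $R^0\pi_*\C=\C$, and the only other non-zero direct image is $\cQ:=R^2\pi_*\C$. The Leray spectral sequence gives $H^1(Y)=0$ and an exact sequence
$$0\to H^2(Y)\to E^*\to H^0(Y,\cQ)\xrightarrow{d_3}H^3(Y)\to0 .$$

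By Theorem \ref{klein}(3), the support of $\cQ$ is finite over $\C$. Hence $\eu_*\cQ$ is the quotient of the constant sheaf $E^*$ whose stalk at $u$ is $(\mathrm{span}\,\Phi_u)^*$. It maps onto the constant sheaf $(\mathrm{span}\,\Phi^0)^*$. The kernel is a finite sum of skyscraper sheaves, with stalks
$$(\mathrm{span}\,\Phi_u/\mathrm{span}\,\Phi^0)^*=\bigoplus_{\Psi\subset\Phi_u\ \mathrm{special}}\bar E_\Psi^* .$$
Cancelling $(\mathrm{span}\,\Phi^0)^*$ from the two middle terms of the sequence, we obtain
\begin{equation}\label{seqY}
0\to H^2(Y)\to\bar E^*\to\bigoplus_{F\in\cF}\bar E_{\Psi_F}^*\xrightarrow{d_3}H^3(Y)\to0 .
\end{equation}
The roots of non-zero level span $E$, and each lies in a special component. So $H^2(Y)=0$. Also $H^i(Y)=0$ for $i>3$, because $Y$ is an affine threefold.

\subsubsection{The Borel construction}
Replacing $(X,T)$ by $(X',T')$ does not change equivariant cohomology with complex coefficients. Let $p$ be the map from the Borel construction of $X'$ to $Y$.

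By \cite{Ne}, $X'$ retracts onto its Kempf--Ness set, compatibly with the map to $Y$ and with the circle in $T'$. This set is proper over $Y$, and each of its fibres is one circle orbit. So the stalk of $Rp_*\C$ at $y$ is the equivariant cohomology of the closed orbit over $y$. It is $\C[\hbar]$ at the points $y_F$, and $\C$ elsewhere.

The Leray spectral sequence of $p$ now gives three facts. First, $H_T^i(X)=0$ for odd $i\ne3$. Second, restriction to the fixed points identifies $H_T^{2j}(X)$ with $\C^\cF\hbar^j$ for $j\ge2$. Third, there is an exact sequence
\begin{equation}\label{seqX}
0\to H_T^2(X)\to\C^\cF\hbar\xrightarrow{d_3}H^3(Y)\to H_T^3(X)\to0 .
\end{equation}

The Borel construction of $P$ maps to $\tY$ with contractible fibres. So \eqref{P} induces a morphism from the spectral sequence of $p$ to that of $\pi$. It is the identity on $H^*(Y)$, and it sends $\hbar$ to a non-zero multiple of $c_1(\cL)$. By Lemma \ref{chern}, up to a common non-zero factor, it sends the basis vector of $\C^\cF\hbar$ indexed by $F$ to $r|_{\Psi_F}\in\bar E_{\Psi_F}^*$.

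Comparing \eqref{seqY} and \eqref{seqX}, we find
$$H_T^3(X)\cong\mathrm{coker}\Big(\bar E^*\to\bigoplus_FU_{\Psi_F}^*\Big).$$
This space has dimension $b$, which proves (2). We also find that $H_T^2(X)=B\hbar$, where
$$B:=\{(a_F)\in\C^\cF\mid\text{there is }\theta\in\bar E^*\text{ with }\theta=a_Fr\text{ on }\Psi_F\text{ for all }F\}.$$

\subsubsection{The space $B$ equals $A_1$}
Every $\theta\in E^*$ can be written uniquely as
$$\theta(\alpha)=a\,\alpha(1)+\sum_{s\in\Refl(G)}k'(s)\alpha(s),$$
with $k'$ invariant under conjugation.

Let $C$ be an orbit of lines, whose pointwise stabilizers in $W$ have order $e'_C$. The roots $\eta_{C,j}-\eta_{C,j'}$ with $j\equiv j'\bmod e'_C$ vanish on $\Refl(W)$, so they lie in $\Phi^0$. As $C$ varies, they span the class functions supported on $\Refl(G)\setminus\Refl(W)$. Hence, if $\theta$ kills $\Phi^0$, then $k'$ is supported on $\Refl(W)$. In that case $\theta(\rho)/r(\rho)$ is the value at $\rho|_W$ of the central element $a+\sum k'(s)s$. By Theorem \ref{families}, $B\subset A_1$.

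Conversely, let $a+\sum k'(s)s\in A_1$ take the value $a_F$ on $F$, and define $\theta$ by the formula above. The component $\Psi_F$ is spanned by its roots of positive level, so $\theta=a_Fr$ on $\Psi_F$. A root $\alpha\in\Phi^0$ is not orthogonal to every $\rho\in\Irr(G)$, because these span $E$. So $\alpha$ lies in some $\Psi_F$, and $\theta(\alpha)=a_Fr(\alpha)=0$. Thus $B=A_1$.

Since $A_0=\C$ and $A_j=\C^\cF$ for $j\ge2$, this proves (1).

\subsubsection{Ordinary cohomology}
Multiplication by $\hbar$ is injective on $H_T^{2\bullet}(X)$ and zero on $H_T^3(X)$. The Gysin sequence
$$H_T^{i-2}(X)\xrightarrow{\hbar}H_T^i(X)\to H^i(X)\to H_T^{i-1}(X)\xrightarrow{\hbar}H_T^{i+1}(X)$$
therefore gives (3). If $b=0$, it also gives $H^*(X)=H_T^*(X)/(\hbar)$, which is (C2). If $b\ne0$, then (C1), (C2) and (E1) all fail for reasons of dimension. \qed

We record a consequence of the description of $B$:
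\begin{equation}\label{A1}
\dim A_1=\dim\bar E-\dim\sum_\Psi U_\Psi .
\end{equation}

\subsection{The counterexamples}\label{examples}
In the cases below, $G$ has three orbits of reflecting lines. We describe $\alpha\in E$ by its eigenvalue multiplicities on the three cyclic stabilizers. This gives three vectors, each with coordinate sum $r(\alpha)$. We write them in bases $(\epsilon_a)$, $(f_i)$ and $(g_j)$.

The roots of level zero are the differences of two basis vectors of the same kind. The form $\lambda$ assigns a number to each basis vector. On an orbit whose reflections all lie in $W$, these numbers are arbitrary with sum zero. On an orbit with no reflection in $W$, they vanish. We may ignore the condition on the sum, since adding a multiple of $r$ to $\lambda$ only translates $u$.

Two non-proportional roots are non-orthogonal exactly when their sum or their difference is a root.

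\subsubsection{The group $G_5$}
The first two rows of the table list the numbers $\lambda(f_i)$ and $\lambda(g_j)$. We show in the Appendix that $b=1$ in both cases.

\subsubsection{The groups $G(2n,2,2)$}
Let $n=n_1n_2$ with $n_1,n_2\ge2$. The stabilizers have orders $2,2,n$, they all lie in $W$, and $\Phi$ has type $D_{n+2}$. The roots of positive level are
$$(\epsilon_a;f_i;g_v)\qquad\text{and}\qquad(\epsilon_0+\epsilon_1;f_0+f_1;g_v+g_w),\quad v\ne w .$$
Indeed, every irreducible character has one of these shapes, and counting the roots shows that all of them occur.

Index the $g_v$ by the vertices $v=(v_1,v_2)$ of an $n_1\times n_2$ grid. Choose $p_1,p_2\in\C$ linearly independent over $\mathbb Q$, and set
$$\lambda(\epsilon_0)=-\lambda(\epsilon_1)=\tfrac12(p_1+p_2),\qquad\lambda(f_0)=-\lambda(f_1)=\tfrac12(p_1-p_2),$$
$$\lambda(g_v)=2v_1p_1+2v_2p_2 .$$
Then $\Phi^0=\emptyset$. So a component of rank greater than one must contain two roots of level $1$ whose sum is a root. The pairs of this kind lying in a common $\Phi_u$ are
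\begin{align*}
&(\epsilon_0;f_0;g_v),\ (\epsilon_1;f_1;g_w)&&\text{with }w=v+(1,0),\\
&(\epsilon_0;f_1;g_v),\ (\epsilon_1;f_0;g_w)&&\text{with }w=v+(0,1).
\end{align*}
The resulting triples of roots are disjoint. So there is one component of type $A_2$ for each edge of the grid, and all other components have type $A_1$.

For an edge from $v$ to $w$, the space $U_\Psi$ is spanned by
$$(\epsilon_0-\epsilon_1;\ \pm(f_0-f_1);\ g_v-g_w),$$
with the sign $+$ for horizontal edges and $-$ for vertical ones. A combination of these vectors has third coordinate zero exactly when it is a cycle of the grid. The horizontal coefficients of a cycle sum to zero, and so do the vertical ones. So the first two coordinates then vanish as well. Hence $b$ is the first Betti number of the grid, namely $(n_1-1)(n_2-1)$.

For $n_1=n_2=2$, there are $22$ roots of positive level and $4$ edges, hence $14$ families. By \eqref{A1}, $\dim A_1=6-3=3$. This gives the third row of the table. Together with the Appendix, it completes the proof of Theorem \ref{false}.

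\subsection{Conjectures and remarks}
For a fixed $u$, the sum of the spaces $U_\Psi$ with $\Psi\subset\Phi_u$ is direct. So a dependence always involves families with different eigenvalues of the Euler element.

The Calogero--Moser space of a product of groups is the product of their Calogero--Moser spaces. So Theorem \ref{false} gives reducible counterexamples in every rank at least $2$.

Our method relies on $\dim V=2$. It does not decide Conjecture \ref{conj} for irreducible groups of higher rank, in particular for the Coxeter groups among them. Theorem \ref{main} suggests that the following part of it survives.

\begin{conjecture}
For all $W$ and $k$, the image of $H_T^*(X)$ in $H_T^*(X^T)$ is $\bigoplus_jA_j\hbar^j$.
\end{conjecture}

\section*{Appendix}
We carry out the computation for $W=G_5$. The stabilizers have orders $2,3,3$, and $W$ contains exactly the reflections of order $3$. So $\lambda(\epsilon_0)=\lambda(\epsilon_1)=0$. The group $\Gamma$ is binary tetrahedral, and $\Phi$ has type $E_6$.

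There are $14$ roots of level zero, hence $29$ of positive level. Every irreducible $G$-module is a twist of $1$, $V$ or $S^2V$ by a linear character. Write $\epsilon$, $f$, $g$ for the sums of the three bases. The $29$ roots must then be
$$\alpha^a_{ij}=(\epsilon_a;f_i;g_j),\qquad\beta_{ij}=(\epsilon;f-f_i;g-g_j),\qquad\gamma^a=(\epsilon+\epsilon_a;f;g).$$

Take $\lambda(f_i)=\lambda(g_i)=k_i$, where the three numbers $k_i$ are distinct and sum to zero. Then $\Phi^0=\{\pm(\epsilon_0-\epsilon_1)\}$ and $\dim\bar E=5$. The values of $\lambda/r$ on the three kinds of roots are
$$k_i+k_j,\qquad-\tfrac12(k_i+k_j),\qquad0 .$$
Put $\omega_{ij}:=(0;f_i-f_j;g_j-g_i)\in\bar E$.

\emph{The parameter $(1,3,-4)$.} The ten numbers $2k_l$, $-k_l$, $k_l/2$ and $0$ are distinct. With $\{i,j,l\}=\{0,1,2\}$, the special components are as follows.
$$\begin{array}{c|c|c|c}
u&\text{Roots of positive level}&\text{Components}&U_\Psi\\ \hline
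2k_l&\alpha^a_{ll}&A_2&0\\
-k_l&\alpha^a_{ij},\ \alpha^a_{ji},\ \beta_{ll}&A_3&\C\,\omega_{ij}\\
k_l/2&\beta_{ij},\ \beta_{ji}&A_1,\ A_1&0,\ 0\\
0&\gamma^a&A_2&0
\end{array}$$
The second row is connected because $\alpha^0_{ij}+\alpha^1_{ji}=\beta_{ll}$. There are $3+3+6+1=13$ families. The only relation between the spaces $U_\Psi$ is
$$\omega_{01}+\omega_{12}+\omega_{20}=0 .$$
So $b=1$, and $\dim A_1=3$ by \eqref{A1}. Theorem \ref{main} gives the Poincar\'e polynomial $1+2t^2+t^3+11t^4$.

\emph{The parameter $(-1,0,1)$.} Index the bases by $i\in\{-1,0,1\}$, so that $k_i=i$. The components at $u=\pm2$, $\pm1$ and $\pm\frac12$ are those of the first three rows above, with $l=\pm1$. They give $2+2+4$ families.

At $u=0$, the roots of positive level are the $\alpha^a_{i,-i}$, the $\beta_{i,-i}$ and the $\gamma^a$. They lie in a single component, of type $D_4$. Its space $U_\Psi$ has the basis
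$$\omega=(0;f_0-f_1;g_0-g_{-1}),\qquad\omega'=(0;f_{-1}-f_0;g_1-g_0).$$
So there are $9$ families. The only relation is
$$\omega_{0,1}+\omega_{-1,0}=\omega+\omega' .$$
Hence $b=1$ and $\dim A_1=2$, and the Poincar\'e polynomial is $1+t^2+t^3+8t^4$.

\end{document}
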